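# Fixed points of endomorphisms of algebraic groups

Claude

*Autonomous unpublished manuscript*

### An elementary proof of the formula of Byszewski, Cornelissen and Houben

## Preface

The two main ideas of this paper can be seen in two small computations.

**(a)** *The order of $\mathrm{SL}_2(\mathbf F_q)$ is divisible by $q^2-1$.*

> The normalisers of a split and a nonsplit torus give subgroups of orders $2(q-1)$ and $2(q+1)$. Multiply the identity
> $$\frac1{2(q-1)}-\frac1{2(q+1)}=\frac1{q^2-1}$$
> by the order of the group, and apply Lagrange's theorem.

**(b)** *The $n$-th iterate of $x\mapsto x^p+x$ has $p^{\,n-|n|_p^{-1}}$ fixed points in $\overline{\mathbf F}_p$.*

> Write $\phi$ for the map $x\mapsto x^p$. The exponent we seek is the distance between the highest and lowest powers of $\phi$ in $(\phi+1)^n-1$. This distance is additive in products. Treat $\phi$ as a commuting variable, and split the polynomial into $n$ factors $\phi+1-\lambda$ with $\lambda^n=1$. Each contributes $1$, except for the $|n|_p^{-1}$ factors with $\lambda=1$.

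The argument in (a) extends to all semisimple groups, where, together with a growth estimate, it determines the number of fixed points exactly. The argument in (b) extends to all vector groups. These are the two difficult cases in counting fixed points on a general algebraic group.

## 1. Introduction

### 1.1. Fixed points

Let $\sigma$ be an endomorphism of an algebraic group $G$ over $k=\overline{\mathbf F}_p$, and let $\sigma_n$ be the number of fixed points of $\sigma^n$ in $G(k)$. The endomorphism is *confined* if every $\sigma_n$ is finite. A *gcd sequence of period $d$* is a sequence with $a_n=a_{\gcd(n,d)}$ for all $n\geq1$. We give a short proof of the main theorem of Byszewski, Cornelissen and Houben [BCH, §8.2].

**Theorem A.** *For every confined endomorphism $\sigma$ of an algebraic group $G$ over $\overline{\mathbf F}_p$, and all $n\geq 1$,*
$$\sigma_n=|d_n|\,c^n\,r_n\,|n|_p^{s_n}\,p^{-t_n|n|_p^{-1}}. \tag{1.1}$$
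*Here $d_n=\det(A^n-1)\neq0$ for an integral matrix $A$; $c\in p^{\mathbf Z_{\geq0}}$; $(r_n)$ is a gcd sequence in $\mathbf Q_{>0}$; and $(s_n)$, $(t_n)$ are gcd sequences in $\mathbf Z_{\geq0}$ of period coprime to $p$.*

The $p$-adic factors had appeared earlier in work of Bridy [Bri] on $\mathbf G_m$ and $\mathbf G_a$, and of Byszewski and Cornelissen [BC1] on abelian varieties.

### 1.2. The proof and earlier work

Like [BCH], we reduce to finite groups, tori, abelian varieties, vector groups and semisimple groups. Lemma 2.2 and Propositions 3.2 and 4.1 follow arguments given there, and are proved again below. The three long parts of that proof are replaced as follows.

**The Lang–Steinberg theorem.** In [BCH, Ch. 4], this is proved using the trace formula and intersection theory on the flag variety, nilpotency of $d\sigma$, and dévissage. Theorem A needs it only for confined maps over $\overline{\mathbf F}_p$. We observe that Müller's short argument for Frobenius maps [Mül], also recalled in [BCH, §4.4], covers all such maps after a small change.

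**Vector groups.** In [BCH, §5.2], the degree and the inseparable degree are computed separately, using Dieudonné determinants and noncommutative Smith normal forms. We count the fixed points directly from one ordinary characteristic polynomial. The commutative ring that we use occurs in their computation of the degree, and for maps defined over $\mathbf F_p$ our Lemma 4.2 is recorded in [BC2].

**Semisimple groups.** Here one needs Steinberg's product formula [Ste, §11]. The classical proofs of Solomon [Sol] and Steinberg factor the Bruhat sum by means of an alternating identity over parabolic subgroups, which comes from the Coxeter complex. The proof in [BCH, Ch. 6] uses the $\ell$-adic trace formula and Borel's description of the cohomology of $G/B$.

We keep the classical Bruhat sum, but use neither method to evaluate it. Lagrange's theorem and Molien's formula show that the expected value *divides* $\sigma_n$. Along an arithmetic progression the quotient tends to $1$, and this forces equality.

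The closest precedent is Steinberg's count of $\sigma$-stable maximal tori [Ste, 14.14], [Car, 3.4.1]. It involves the same average over the Weyl group, but takes the order formula as input. See also [Gec, 3.1], where the divisibility of the group order by the orders of individual tori is discussed. We are not aware of an earlier derivation of the order formula from the integrality of this average.

Our external inputs are textbook structure theory of algebraic groups, the Tate module and $p$-torsion of an abelian variety, and the basic theory of polynomial invariants of a reflection group. Each is stated where it is used.

### Leitfaden

Sections 2 and 3 are preliminary. Section 4 treats commutative groups. Section 5 treats semisimple groups, and uses only Section 3 and Formula (4.1). Section 6 assembles the cases.

### Notations and conventions

Algebraic groups are smooth and of finite type over $k$, and are identified with their groups of $k$-points. They need not be affine or connected. A subgroup $H$ is *$\sigma$-stable* if $\sigma(H)\subseteq H$. The set of fixed points of $\sigma$ in a set $Z$ is denoted by $Z_\sigma$. We normalise $|p|_p=p^{-1}$. The $0\times0$ matrix has determinant $1$.

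## 2. Preliminaries on sequences

In this section, we name the class of sequences in Theorem A and compute one $p$-adic absolute value.

**Definition 2.1.** A sequence is *admissible* if it equals the right hand side of (1.1), with data as specified in Theorem A.

A product of two admissible sequences is admissible: take the block sum of the matrices, multiply the values of $c$ and $r_n$, and add those of $s_n$ and $t_n$.

**Lemma 2.2.** *Let $M$ be a square matrix over $\mathbf Z_p$ with $\det(M^n-1)\neq0$ for all $n\geq1$. Then*
$$|\det(M^n-1)|_p=r_n|n|_p^{s_n},$$
*where $(r_n)$ is a gcd sequence in $\mathbf Q_{>0}$ and $(s_n)$ is a gcd sequence in $\mathbf Z_{\geq0}$ of period coprime to $p$.*

*Proof.* Let $\xi\in\overline{\mathbf Q}_p$ be an eigenvalue. If $|\xi|_p<1$, then $|\xi^n-1|_p=1$. Otherwise, the residue class of $\xi$ has finite order $m$ coprime to $p$, and $|\xi^n-1|_p<1$ exactly when $m\mid n$.

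If $|\eta-1|_p<1$, the congruence $1+\eta+\dots+\eta^{u-1}\equiv u \pmod{\eta-1}$ gives
$$|\eta^u-1|_p\leq\max(|u|_p,|\eta-1|_p)\cdot|\eta-1|_p,$$
with equality when $|\eta-1|_p<|u|_p$. Applying the inequality repeatedly with $u=p$, we find $j$ such that $|\xi^{mp^j}-1|_p<|p|_p$. By the case of equality, for $m\mid n$ the ratio $|\xi^n-1|_p/|n|_p$ is unchanged when $n$ is multiplied by an integer coprime to $p$. If also $p^j\mid n$, it is unchanged when $n$ is multiplied by $p$. Thus it depends only on $\gcd(n,mp^j)$.

Take the product over all eigenvalues, letting $s_n$ count those with $|\xi^n-1|_p<1$. The resulting $r_n$ is rational because $|\det(M^n-1)|_p\in p^{\mathbf Z}$. ∎

## 3. Generalities on endomorphisms of algebraic groups

In this section, we show that fixed point counts are multiplicative. Throughout, $\sigma$ is a confined endomorphism of $G$.

### 3.1. The Lang–Steinberg theorem for confined maps

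**Proposition 3.1.** *If $G$ is connected, every element of $G$ has the form $x^{-1}\sigma(x)$.*

*Proof.* We must show that the action $x\cdot g=xg\sigma(x)^{-1}$ of $G$ on itself is transitive. It suffices to find a point with finite stabiliser in each orbit. Each orbit then contains a dense open subset of the irreducible variety $G$, so any two orbits meet.

Since $G$ and $\sigma$ are defined over a finite field, $G$ is a union of finite $\sigma$-stable subgroups. As $\sigma(g)=g^{-1}\cdot g$ for the above action, every orbit therefore contains a point $g$ with $\sigma^m(g)=g$ for some $m\geq1$. The element $h=g\sigma(g)\cdots\sigma^{m-1}(g)$ is fixed by $\sigma^m$ and has finite order, say $l$. If $x$ stabilises $g$, then iteration gives
$$x=g\sigma(x)g^{-1}=h\sigma^m(x)h^{-1}=h^l\sigma^{ml}(x)h^{-l}=\sigma^{ml}(x).$$
By confinedness, there are finitely many such $x$. ∎

### 3.2. Fixed points on quotients

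**Proposition 3.2.** *If $H$ is a connected closed $\sigma$-stable subgroup of $G$, then $(G/H)_\sigma$ is finite and*
$$\#G_\sigma=\#H_\sigma\cdot\#(G/H)_\sigma.$$

*Proof.* If $gH$ is fixed, then $g^{-1}\sigma(g)\in H$. By Proposition 3.1 it equals $y^{-1}\sigma(y)$ with $y\in H$, and then $gy^{-1}$ is a fixed point in $gH$. Hence $G_\sigma\to(G/H)_\sigma$ is surjective. Its fibres are cosets of $H_\sigma$. ∎

The proposition applies equally to all iterates of $\sigma$.

## 4. Endomorphisms of commutative algebraic groups

In this section, we prove Theorem A for tori, abelian varieties and vector groups.

### 4.1. Tori and abelian varieties

Let $T$ be a torus with character lattice $X$. For any endomorphism $\tau$, we have $T_\tau=\mathrm{Hom}(X/(\tau^*-1)X,k^\times)$. This group is finite exactly when $\det(\tau^*-1)\neq0$, and then
$$\#T_\tau=|\det(\tau^*-1)|\cdot|\det(\tau^*-1)|_p. \tag{4.1}$$

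**Proposition 4.1.** *If $\sigma$ is a confined endomorphism of a torus or an abelian variety $G$, then $(\sigma_n)$ is admissible.*

*Proof.* We use two standard facts.

1. There is an integral matrix $A$ with $\deg(\sigma^n-1)=|d_n|$, where $d_n=\det(A^n-1)$. For a torus, take the matrix of $\sigma^*$ on $X$. For an abelian variety, the degree of an endomorphism is its determinant on the $\ell$-adic Tate module ($\ell\neq p$), and its characteristic polynomial there is integral [Mum, §19, Thm. 4]. Take the companion matrix of this polynomial for $\sigma$.
2. The $p$-primary torsion of $G$ is isomorphic to $(\mathbf Q_p/\mathbf Z_p)^h$ for some $h\geq0$ [Mum, §15], with $h=0$ for a torus. Thus $\sigma$ acts on it by a matrix $M$ over $\mathbf Z_p$.

The number $\sigma_n$ is the separable degree of the isogeny $\sigma^n-1$. Hence $\sigma_n\leq|d_n|$, and these two integers have the same prime-to-$p$ part. The $p$-part of $\sigma_n$ is the order of the kernel of $M^n-1$ on $(\mathbf Q_p/\mathbf Z_p)^h$. By elementary divisors, $\det(M^n-1)\ne0$ and this order is $|\det(M^n-1)|_p^{-1}$. Applying Lemma 2.2 to $A$ and $M$ gives
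$$\frac{\sigma_n}{|d_n|}=\frac{|\det(A^n-1)|_p}{|\det(M^n-1)|_p}=r_n|n|_p^{s_n},$$
with gcd sequences $r_n\in\mathbf Q_{>0}$ and $s_n\in\mathbf Z$, the latter of period coprime to $p$. Since $s_{np^j}=s_n$ and the left hand side is at most $1$, replacing $n$ by $np^j$ with $j\to\infty$ shows that $s_n\geq0$. ∎

### 4.2. Vector groups

Let $\sigma$ be a confined endomorphism of $\mathbf G_a^r$. It is given by additive polynomials over a finite field $\kappa$, say with $p^\nu$ elements. Let $Y$ be the $\kappa$-span of the monomials $x_i^{p^j}$, for $1\le i\le r$ and $j\geq0$. Put $\phi(y)=y^p$ for $y\in Y$.

The operator $\pi=\phi^\nu$ is $\kappa$-linear. It makes $Y$ a free module over the commutative polynomial ring $\kappa[\pi]$, with basis the $x_i^{p^j}$ for $j<\nu$. An endomorphism $\tau$ of $\mathbf G_a^r$ defined over $\kappa$ acts on $Y$ by $\tau^*y=y\circ\tau$. This action is $\kappa$-linear and commutes with $\phi$, so it has a determinant in $\kappa[\pi]$.

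The *width* $\operatorname{wd}(f)$ of a nonzero $f\in k[\pi]$ is its degree minus its order of vanishing at $0$. We have $\operatorname{wd}(fg)=\operatorname{wd}(f)+\operatorname{wd}(g)$.

**Lemma 4.2.** *If $\ker\tau$ is finite, then $\det\tau^*\neq0$ and $\#\ker\tau=p^{\operatorname{wd}(\det\tau^*)}$.*

*Proof.* The map $\tau$ is surjective, so $\tau^*$ is injective and $\det\tau^*\neq0$. By elementary divisors,
$$Y/\tau^*Y=C_0\oplus C_1,$$
where $\pi$ is nilpotent on $C_0$ and invertible on $C_1$, and $N:=\dim_\kappa C_1=\operatorname{wd}(\det\tau^*)$. Both summands are $\phi$-stable, and $\phi$ is bijective on $C_1$.

Evaluation identifies $\ker\tau$ with the set of $\kappa$-linear maps $u\colon Y/\tau^*Y\to k$ satisfying $u(\phi y)=u(y)^p$. Such maps vanish on $C_0$. Choose a basis $(y_i)$ of $C_1$ and write $\phi y_i=\sum_j a_{ij}y_j$, so that $(a_{ij})$ is invertible. The maps $u$ correspond to the solutions in $k^N$ of
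$$u_i^p=\sum_j a_{ij}u_j\qquad(1\leq i\leq N).$$
This system has invertible Jacobian and no solutions at infinity. By Bézout's theorem it has $p^N$ solutions. ∎

Now write
$$\Delta(x,\pi):=\det(x-\sigma^*)=b_0(x)+b_1(x)\pi+\dots+b_a(x)\pi^a,\qquad b_a\neq0.$$
Since $\Delta$ is monic in $x$, we also have $b_0\neq0$.

**Proposition 4.3.** *The sequence $(\sigma_n)$ is admissible. More precisely,*
$$\sigma_n=p^{\,an-t_n|n|_p^{-1}},\qquad\text{where}\quad t_n=\sum_{\lambda\in k,\ \lambda^n=1}\bigl(a-\operatorname{wd}\Delta(\lambda,\pi)\bigr).$$

*Proof.* The polynomial $x^n-1$ has $n|n|_p$ distinct roots in $k$, each of multiplicity $|n|_p^{-1}$. Hence
$$\det\bigl((\sigma^n-1)^*\bigr)=\pm\prod_{\lambda^n=1}\Delta(\lambda,\pi)^{|n|_p^{-1}}.$$
By Lemma 4.2 no factor vanishes, and taking widths gives the formula. The summands of $t_n$ are nonnegative integers, and are zero unless $b_0(\lambda)b_a(\lambda)=0$. So $(t_n)$ is a gcd sequence, with period the least common multiple of the multiplicative orders of the nonzero roots of $b_0b_a$. This period is coprime to $p$. ∎

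**Example 4.4.** For $p=5$ and $\sigma(x_1,x_2)=(x_1+x_2^5,\,2x_1+x_2^5)$, we have $\Delta=x(x-1)-(x+1)\pi$. Thus $a=1$, and the width drops to $0$ exactly at $\lambda=\pm1$ in $k^\times$. Hence $t_n=1$ for odd $n$ and $t_n=2$ for even $n$, in agreement with [BCH, §5.2]. ◊

## 5. Endomorphisms of semisimple groups: Steinberg's formula by divisibility

In this section, $G$ is connected and semisimple, and $\sigma$ is surjective and confined. Subsections 5.1–5.3 contain classical material (compare [Ste, §11]), with proofs. The divisibility argument is in 5.4 and 5.5.

### 5.1. Start of the proof

Consider pairs $T\subseteq B$ consisting of a maximal torus and a Borel subgroup. They are all conjugate, and $\sigma$ maps such a pair onto another [Bor, 10.6, 11.1, 11.14]. If $\sigma(B,T)=g(B,T)g^{-1}$, use Proposition 3.1 to write $g^{-1}=x^{-1}\sigma(x)$. Then $x(B,T)x^{-1}$ is mapped to itself. We may therefore assume $\sigma(B)=B$ and $\sigma(T)=T$.

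Write $B=T\ltimes U$ and $W=N_G(T)/T$, and let $\dot w$ denote a representative of $w\in W$. Let $X$ be the character lattice of $T$, let $V=X\otimes\mathbf Q$, and let $\theta=\sigma^*$ be the induced map on $X$ and $V$. The set $\Phi_+$ of positive roots spans $V$. Let $x_\alpha\colon\mathbf G_a\to U_\alpha$ parametrise the root subgroups. We use the following fact [Bor, 14.4].

> A closed subgroup $H\subseteq U$ normalised by $T$ is connected. If $\Psi(H)=\{\alpha\in\Phi_+:U_\alpha\subseteq H\}$, then multiplication $\prod_{\alpha\in\Psi(H)}U_\alpha\to H$ is bijective, for any order of the factors.

As $\sigma$ has finite kernel, $\sigma(U_\alpha)$ is a one-dimensional subgroup of this kind. It therefore equals $U_{\rho\alpha}$ for some $\rho\alpha\in\Phi_+$. Write $\sigma(x_\alpha(a))=x_{\rho\alpha}(f(a))$, with $f$ a nonzero additive polynomial. Conjugation by $t\in T$ gives $f(\alpha(t)a)=(\rho\alpha)(\sigma t)\,f(a)$. Comparing coefficients, we obtain
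$$f(a)=\gamma_\alpha a^{q(\alpha)},\qquad\theta(\rho\alpha)=q(\alpha)\alpha, \tag{5.1}$$
with $\gamma_\alpha\ne0$ and $q(\alpha)\in p^{\mathbf Z_{\geq0}}$. Distinct positive roots are not proportional, so $\rho$ is a permutation. Also, $\theta$ is invertible on $V$.

The map induced by $\sigma$ on $W$ satisfies
$$\sigma(w)=\theta^{-1}w\theta\quad\text{on }V. \tag{5.2}$$
It is thus an automorphism. Since $\theta$ permutes the rays through the positive roots, $\sigma$ fixes the unique element $w_0\in W$ with $w_0\Phi_+=-\Phi_+$. Fix $m\geq1$ such that $\rho^m=1$ and $\sigma^m$ acts trivially on $W$.

For a $\rho$-stable set $\Psi\subseteq\Phi_+$, put $q(\Psi)=\prod_{\alpha\in\Psi}q(\alpha)$, and let
$$c=q(\Phi_+).$$
By (5.1), $\theta$ multiplies the element $\prod_{\alpha\in\Psi}\alpha$ of the symmetric algebra $S=\operatorname{Sym}V$ by $q(\Psi)$. In particular, replacing $\sigma$ by $\sigma^n$ replaces $q(\Psi)$ by $q(\Psi)^n$.

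If $O$ is the $\rho$-orbit of $\alpha$, then $\theta^m\alpha=q(O)^{m/\#O}\alpha$. Since $T_{\sigma^m}$ is finite, $\theta^m$ has no eigenvalue $1$. Therefore
$$q(\Psi)>1\quad\text{for every nonempty $\rho$-stable }\Psi\subseteq\Phi_+. \tag{5.3}$$

### 5.2. Invariants of the Weyl group

We need two facts on reflection groups [Che], [Hum, 3.5, 3.13]. The ring $S^W$ is a polynomial algebra on $l=\dim V$ homogeneous generators $f_1,\dots,f_l$. Their Jacobian determinant is a nonzero constant multiple of $\prod_{\alpha\in\Phi_+}\alpha$.

Let $S^W_+$ be the ideal of invariants without constant term, and set $J=S^W_+/(S^W_+)^2$. This graded vector space has the classes of the $f_i$ as a basis. By (5.2), $\theta$ acts on $S^W$, and hence on $J$. It preserves the lattice in $J$ spanned by the classes of elements of $S^W_+\cap\operatorname{Sym}X$, so it acts by an integral matrix $A$. We put $d_n=\det(A^n-1)$.

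**Lemma 5.1.**

1. *All eigenvalues of $\theta$ on $V$ and of $A$ have absolute value $>1$. The integers $\det(\theta^n-1)$ and $d_n$ are coprime to $p$.*
2. *$\det A=c\det\theta$.*
3. *(Molien's formula.) As rational functions of $z$,*
$$\prod_j\frac1{\det(1-z^j\theta\mid J_j)}=\frac1{\#W}\sum_{w\in W}\frac1{\det(1-z\theta w^{-1}\mid V)}.$$

*Proof.* (1) By (5.3), $\theta^m$ multiplies each nonconstant monomial in the simple roots by a power of $p$ greater than $1$. So all eigenvalues of $\theta^m$ on $V$ and of $A^m$ are such powers. In particular, $\theta$ and $A$ are nilpotent modulo $p$. Both claims follow.

(2) By the formula for the Jacobian, $\theta$ multiplies $df_1\wedge\dots\wedge df_l$ by $c\det\theta$. By the chain rule, it multiplies this form by $\det(\partial\theta(f_i)/\partial f_j)$, an element of $S^W$ with constant term $\det A$.

(3) Both sides equal $\sum_j\operatorname{tr}(\theta\mid S^W_j)z^j$. For the left side, filter $S^W$ by the powers of $S^W_+$; the associated graded algebra is $\operatorname{Sym}J$. For the right side, use the projection $\frac1{\#W}\sum_w w^{-1}$ of $S$ onto $S^W$. In both cases, apply the identity $\sum_i\operatorname{tr}(\operatorname{Sym}^i\psi)z^i=\det(1-z\psi)^{-1}$ for a linear map $\psi$. ∎

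### 5.3. The Bruhat sum

**Lemma 5.2.** *If $H\subseteq U$ is a closed $\sigma$-stable subgroup normalised by $T$, then $\#H_\sigma=q(\Psi(H))$.*

*Proof.* We may assume $H\neq1$. The commutator subgroup $H'$ is a proper subgroup of the same kind. By Proposition 3.2 and induction, it suffices to count fixed points on $H/H'$.

As an abstract group, $H/H'$ is the direct product of the $U_\alpha$ with $\alpha\in\Psi(H)\setminus\Psi(H')$. By (5.1), its fixed points are given by the equations $a_{\rho\alpha}=\gamma_\alpha a_\alpha^{q(\alpha)}$. On a $\rho$-orbit $O$, these reduce to a single equation $a=\gamma a^{q(O)}$ with $\gamma\neq0$. By (5.3), $p$ divides $q(O)$, so there are exactly $q(O)$ solutions. ∎

**Lemma 5.3.** *With $\Psi_w=\Phi_+\cap w\Phi_+$, we have*
$$\#G_\sigma=c^2\,|\det(\theta-1)|\sum_{w\in W_\sigma}q(\Psi_w)^{-1}.$$

*Proof.* By (4.1) and Lemmas 5.1(1) and 5.2, we have $\#B_\sigma=\#T_\sigma\cdot\#U_\sigma=|\det(\theta-1)|\,c$.

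By the Bruhat decomposition [Bor, 14.12], $G/B$ is the disjoint union of the $U$-orbits of the points $\dot wB$. The map $\sigma$ sends the orbit indexed by $w$ into the one indexed by $\sigma(w)$. So only orbits with $w\in W_\sigma$ contain fixed points.

For such $w$ the point $\dot wB$ is fixed. Its orbit is in $\sigma$-equivariant bijection with $U/H$, where $H=U\cap\dot wB\dot w^{-1}$ is $\sigma$-stable, normalised by $T$, and has $\Psi(H)=\Psi_w$. By Proposition 3.2 and Lemma 5.2, the orbit contains $c/q(\Psi_w)$ fixed points. Now apply Proposition 3.2 to $B\subseteq G$. ∎

### 5.4. Divisibility

**Proposition 5.4.** *The integer $c\det(A-1)$ divides $\#G_\sigma$.*

*Proof.* For $w\in W$, define $\sigma^{(w)}(g)=\dot w\sigma(g)\dot w^{-1}$. Writing $\dot w=x^{-1}\sigma(x)$, we get $\sigma^{(w)}(g)=x^{-1}\sigma(xgx^{-1})x$. So $\sigma^{(w)}$ is conjugate to $\sigma$. It is therefore confined, and its group of fixed points has order $\#G_\sigma$.

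The map $\sigma^{(w)}$ preserves $T$ and $N_G(T)$, and acts on $X$ by $\theta w^{-1}$. Its fixed group in $W$ is the stabiliser $C_w$ of $w$ for the action $v\cdot w=vw\sigma(v)^{-1}$. By Proposition 3.2, its fixed points in $N_G(T)$ form a subgroup of order $\#C_w\cdot\#T_{\sigma^{(w)}}$. By (4.1) and Lagrange's theorem, $\det(1-\theta w^{-1})\neq0$ and
$$\frac{\#G_\sigma}{\#C_w\cdot\det(1-\theta w^{-1})}\in\mathbf Z[1/p].$$

The orbit of $w$ has $\#W/\#C_w$ elements. The determinant is constant along it, because (5.2) gives $\theta(v\cdot w)^{-1}=v\,\theta w^{-1}v^{-1}$. Put $z=1$ in Lemma 5.1(3) and collect the terms by orbits:
$$\frac{\#G_\sigma}{\det(1-A)}=\sum_{\text{orbits }[w]}\frac{\#G_\sigma}{\#C_w\cdot\det(1-\theta w^{-1})}\in\mathbf Z[1/p].$$
As $\det(1-A)$ is coprime to $p$, it divides $\#G_\sigma$. So does $c=\#U_\sigma$, which is a power of $p$. ∎

### 5.5. Steinberg's formula

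**Theorem 5.5.** *For all $n\geq1$, we have $\sigma_n=c^n|d_n|$. In particular, $(\sigma_n)$ is admissible.*

*Proof.* Replacing $\sigma$ by $\sigma^n$ replaces $c$ and $A$ by $c^n$ and $A^n$. It is therefore enough to prove the formula for $n=1$. For the same reason, Proposition 5.4 shows that $\sigma_n/(c^n|d_n|)$ is always an integer.

Let $n=1+mj$ with $j\geq0$. Then $W_{\sigma^n}=W_\sigma$, and Lemma 5.3 for $\sigma^n$ reads
$$\sigma_n=c^{2n}\,|\det(\theta^n-1)|\sum_{w\in W_\sigma}q(\Psi_w)^{-n}. \tag{5.4}$$
The set $\Psi_w$ is empty only for $w=w_0$, which lies in $W_\sigma$. By (5.3), the sum tends to $1$ as $j\to\infty$. Parts (1) and (2) of Lemma 5.1 now give
$$\sigma_n\sim c^{2n}|\det\theta|^n=c^n|\det A|^n\sim c^n|d_n|.$$
A sequence of integers tending to $1$ is eventually $1$. Hence $\sigma_n=c^n|d_n|$ for all large $j$.

By (5.4), $\sigma_n^2-c^{2n}d_n^2$ is a finite linear combination of sequences $j\mapsto\mu^j$ with distinct $\mu\in\mathbf C^\times$. It vanishes for all large $j$, so by Vandermonde's determinant all its coefficients are zero. Taking $j=0$ gives $\sigma_1=c|d_1|$. ∎

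## 6. The main theorem

In this section, we combine the preceding cases by induction on the dimension.

*Proof of Theorem A.* If $G$ is finite, then $\sigma_n=\sum_{\ell\mid n}\ell P_\ell$, where $P_\ell$ is the number of cycles of length $\ell$. Almost all $P_\ell$ vanish, so this is a gcd sequence of positive integers, and it is admissible.

Now let $\dim G>0$, and assume the theorem in smaller dimensions. By Proposition 3.2 applied to the identity component, we may assume that $G$ is connected. All periodic points lie in the closed $\sigma$-stable subgroup $\sigma(G)$, so we may assume that $\sigma$ is surjective. By Proposition 3.2 and induction, we may further assume:

$(\ast)$ *The only closed connected normal $\sigma$-stable subgroups of $G$ are $1$ and $G$.*

We apply $(\ast)$ to a succession of subgroups.

1. By Chevalley's structure theorem [Con], $G$ has a largest connected affine closed subgroup, which is normal with quotient an abelian variety. It is $\sigma$-stable, since homomorphic images of affine groups are affine. So $G$ is an abelian variety or is affine.
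2. If $G$ is affine, its radical is $\sigma$-stable because $\sigma$ is surjective. So $G$ is semisimple or solvable.
3. If $G$ is solvable, its commutator subgroup is proper, hence trivial. Then $G$ is the product of a torus and its $\sigma$-stable unipotent part [Bor, 4.7, 10.6]. So $G$ is a torus or is commutative and unipotent.
4. In the last case $G$ is killed by a power of $p$, so $pG$ is proper, hence trivial. A connected commutative unipotent group killed by $p$ is a vector group [Spr, 3.4.7].

Thus $G$ is an abelian variety, a torus, a vector group or a semisimple group. These cases are covered by Propositions 4.1 and 4.3 and Theorem 5.5. ∎

## References

[Bor] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[Bri] A. Bridy, Transcendence of the Artin–Mazur zeta function for polynomial maps of $\mathbb A^1(\overline{\mathbb F}_p)$, *Acta Arith.* 156 (2012).

[BC1] J. Byszewski and G. Cornelissen, Dynamics on abelian varieties in positive characteristic, with an appendix by R. Royals and T. Ward, *Algebra Number Theory* 12 (2018).

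[BC2] J. Byszewski and G. Cornelissen, Multiband linear cellular automata and endomorphisms of algebraic vector groups, arXiv:2211.02866.

[BCH] J. Byszewski, G. Cornelissen and M. Houben, *Dynamics of endomorphisms of algebraic groups*, arXiv:2209.00085.

[Car] R. W. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.

[Che] C. Chevalley, Invariants of finite groups generated by reflections, *Amer. J. Math.* 77 (1955), 778–782.

[Con] B. Conrad, A modern proof of Chevalley's theorem on algebraic groups, *J. Ramanujan Math. Soc.* 17 (2002).

[Gec] M. Geck, A first guide to the character theory of finite groups of Lie type, arXiv:1705.05083.

[Hum] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[Mül] P. Müller, Algebraic groups over finite fields, a quick proof of Lang's theorem, *Proc. Amer. Math. Soc.* 131 (2003).

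[Mum] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[Sol] L. Solomon, The orders of the finite Chevalley groups, *J. Algebra* 3 (1966), 376–393.

[Spr] T. A. Springer, *Linear Algebraic Groups*, 2nd ed., Birkhäuser, 1998.

[Ste] R. Steinberg, *Endomorphisms of Linear Algebraic Groups*, Mem. Amer. Math. Soc. 80, 1968.
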